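\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}
\title[Conical structure via the maximum principle]
{Conical structure of shrinking Ricci solitons via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short pointwise proof of the theorem of Munteanu and Wang that a
shrinking Ricci soliton is asymptotically conical if its Ricci curvature tends
to zero at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the conical structure theorem of Munteanu
and Wang \cite{MW17} from the maximum principle. A complete Riemannian manifold
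$(M^n,g)$, $n\geq 2$, with a smooth function $f$ is called a gradient shrinking
Ricci soliton if
\begin{equation}\label{soliton}
\Ric+\Hess(f)=\frac12\,g.
\end{equation}
Such a manifold evolves under the Ricci flow by scaling and diffeomorphisms,
and these solutions model the type I singularities of the flow \cite{EMT}.

Some noncompact examples, such as those of Feldman, Ilmanen and Knopf
\cite{FIK}, look like a cone at infinity, and Kotschwar and Wang \cite{KW}
proved that the cone then determines the soliton. We use their terminology.
Given a closed, possibly disconnected, Riemannian manifold
$(\Sigma^{n-1},g_\Sigma)$, put $E_R=(R,\infty)\times\Sigma$,
$g_c=dt^2+t^2g_\Sigma$ and $\rho_\lambda(t,\sigma)=(\lambda t,\sigma)$. We call
$(M,g)$ $C^k$ asymptotic to the cone $(E_0,g_c)$ if there is a diffeomorphism
$\Psi$ from some $E_R$ onto the complement of a compact subset of $M$ such that
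\[
\lambda^{-2}\rho_\lambda^*\Psi^*g\to g_c\quad\text{in }C^k_{loc}(E_0,g_c)
\text{ as }\lambda\to\infty .
\]

Munteanu and Wang showed that a four dimensional soliton has this property when
its scalar curvature tends to zero \cite{MW15}. In arbitrary dimension they
obtained the following result \cite{MW17}.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a complete noncompact gradient shrinking Ricci soliton of
dimension $n$ such that $|\Ric|\to0$ at infinity. Then there is a cone to which
$(M,g)$ is $C^k$ asymptotic for every $k$.
\end{theorem}

The difficulty is to control the full curvature tensor, which is not assumed to
be bounded. In \cite{MW17} this is done by a long chain of weighted $L^p$
estimates, inspired by \cite{MWa}, followed by a uniform Sobolev inequality,
Moser iteration and a decay lemma from \cite{MW15}. Integral estimates and
iteration also underlie the local curvature bound for the Ricci flow in
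\cite{KMW} and the analogue for expanding solitons in \cite{CLX}; see \cite{CH}
for further results on expanding and steady solitons. Blow-up and
$\varepsilon$-regularity arguments give related conclusions under additional
hypotheses, for instance on the injectivity radius or the entropy; see
\cite{Ch,WW,LOQW}.

The proof below needs none of these tools. By the Bianchi identity,
\[
\langle\nabla f,\nabla|\Rm|\rangle\leq-|\Rm|+2|\Ric||\Rm|+4|\nabla^2\Ric| .
\]
The Ricci tensor satisfies a \emph{linear} equation. So where $|\Ric|\leq\delta$
and the curvature is at most $K$, Bernstein's method bounds $|\nabla^2\Ric|$ by
$c\,\delta K$. For small $\delta$ the first term on the right therefore
dominates at a large maximum of a suitably weighted $|\Rm|$. This is impossible,
since the gradient vanishes at a maximum. Decay of the curvature follows at once.

The ingredients have the following origins. The Bianchi computation and the
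cut-off $1-f/r$ are used under the integral sign in \cite{MW17}. Lemma
\ref{der} is a weighted form of Shi's estimates \cite{S}; see \cite{D} for other
versions on solitons. The observation that smallness of $\Ric$ passes to its
derivatives at the curvature scale is familiar from the study of Ricci flows with
bounded scalar curvature, see \cite{W} and \cite[Lemma 6.1]{BZ}. The final
passage from quadratic decay to a cone follows \cite{KW} and \cite{CL}, and is
included for completeness. What appears to be new is the use of the first
derivative test to close the estimate.

It is remarked in \cite{MW17} that it suffices to assume $|\Ric|\leq\delta(n)$
outside a compact set. We prove the theorem in this stronger form.

\section{Curvature estimates}

Throughout, $(M,g,f)$ is a complete noncompact gradient shrinking Ricci soliton
with scalar curvature $S$, and $\Delta_f=\Delta-\nabla_{\nabla f}$. After adding
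a constant to $f$, we have the standard identities (see \cite{H,PW})
\begin{gather}
S+|\nabla f|^2=f,\qquad S+\Delta f=\frac n2,\label{id1}\\
\nabla_lR_{ijkl}=R_{ijkl}f_l=\nabla_jR_{ik}-\nabla_iR_{jk},\label{id2}\\
\Delta_f\Rm=\Rm+\Rm*\Rm,\qquad \Delta_f\Ric=\Ric+\Rm*\Ric.\label{id3}
\end{gather}
We quote only two other facts: $S\geq0$ by \cite{C}, and the sets
$D(r)=\{f\leq r\}$ are compact by \cite{CZ}.

Let us record two consequences of these identities. First, for any tensor $T$,
\[
\Delta_f\nabla T=\nabla\Delta_fT+\tfrac12\nabla T+\Rm*\nabla T+\nabla\Rm*T .
\]
Indeed, when the derivatives are commuted, the terms in which $\Ric$ and
$\Hess(f)$ act on the new index add up to $\frac12\nabla T$, and the term
containing $R_{ijkl}f_l$ has the form $\nabla\Rm*T$ by \eqref{id2}. So
\eqref{id3} and induction give
\begin{equation}\label{comm}
\Delta_f\nabla^kT=\Big(1+\frac k2\Big)\nabla^kT
+\sum_{j=0}^k\nabla^j\Rm*\nabla^{k-j}T
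\qquad\text{for }T=\Rm\text{ or }T=\Ric .
\end{equation}
Second, by the second Bianchi identity, \eqref{id2} and \eqref{soliton},
\begin{align*}
\tfrac12\langle\nabla f,\nabla|\Rm|^2\rangle
&=2R_{ijkl}f_h\nabla_lR_{ijkh}\\
&=2R_{ijkl}\nabla_l(R_{ijkh}f_h)-2R_{ijkl}R_{ijkh}f_{hl}\\
&=4R_{ijkl}\nabla_l\nabla_jR_{ik}-|\Rm|^2+2R_{ijkl}R_{ijkh}R_{hl}.
\end{align*}
Hence, wherever $\Rm\neq0$,
\begin{equation}\label{radial}
\langle\nabla f,\nabla|\Rm|\rangle\leq-|\Rm|+2|\Ric||\Rm|+4|\nabla^2\Ric| .
\end{equation}

From now on we assume that, for some $0<\delta\leq1$ and
$r_0\geq\max\{2n,\min f\}$,
\begin{equation}\label{small}
|\Ric|\leq\delta\quad\text{on }\{f\geq r_0\}.
\end{equation}
On this set $0\leq S\leq n$, so that $|\Delta f|\leq n/2$ and
$f-n\leq|\nabla f|^2\leq f$. In particular, $\Gamma=\{f=r_0\}$ is a closed
hypersurface.

For $r>r_0$ and $0<\beta\leq\frac12$, define the weight
\[
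\phi=f^\beta\Big(1-\frac fr\Big)\quad\text{on }A(r)=\{r_0\leq f\leq r\}.
\]
Writing $\phi=h(f)$, we have $fh'\leq\beta h$, $|h'|\leq f^{\beta-1}$ and
$|h''|\leq f^{\beta-2}$. Therefore
\begin{equation}\label{weight}
\langle\nabla f,\nabla\phi\rangle\leq\beta\phi,\qquad
|\nabla\phi|\leq1,\qquad \phi|\Delta\phi|\leq\frac n2+1\leq n .
\end{equation}
Constants denoted by $c$ depend only on $n$ and the number of derivatives
involved; in particular, they do not depend on $\delta$. Constants denoted by
$C$ may also depend on the soliton, $\delta$ and $r_0$, but not on $r$. We begin
with the derivative estimates.

\begin{lemma}\label{der}
For each $m\geq1$ there are a constant $c_m$ depending only on $n$ and $m$, and
a constant $K_m\geq1$ independent of $r$, with the following property. If
$K\geq K_m$ and $\phi^2|\Rm|\leq K$ on $A(r)$, then on $A(r)$
\[
\phi^{m+2}|\nabla^m\Rm|\leq c_mK^{1+\frac m2}
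\qquad\text{and}\qquad
\phi^{m}|\nabla^m\Ric|\leq c_m\,\delta\,K^{\frac m2}.
\]
\end{lemma}

\begin{proof}
Put $\psi=K^{-1/2}\phi$ and
\[
Q_k=\psi^{2k+4}|\nabla^k\Rm|^2+\delta^{-2}\psi^{2k}|\nabla^k\Ric|^2 .
\]
We must show that $Q_m\leq c$. By hypothesis, $Q_0\leq2$. The functions
$Q_1,\dots,Q_m$ vanish on $\{f=r\}$. On the compact set $\Gamma$ we have
$\psi^2\leq r_0/K$, so we can choose $K_m$, independent of $r$, such that they
are at most $1$ on $\Gamma$.

By \eqref{weight}, $|\nabla\psi|\leq1$ and
$\psi\Delta_f\psi\geq-n-\frac12\psi^2$. For a tensor $T$ and an integer
$p\geq0$, it follows that in the interior of $A(r)$
\begin{align*}
\Delta_f\psi^{2p}&\geq-p\,\psi^{2p}-2np\,\psi^{2p-2},\\
2\langle\nabla\psi^{2p},\nabla|T|^2\rangle
&\geq-\psi^{2p}|\nabla T|^2-16p^2\psi^{2p-2}|T|^2 .
\end{align*}
Since $\Delta_f|T|^2=2|\nabla T|^2+2\langle T,\Delta_fT\rangle$, we get
\[
\psi^2\Delta_f\big(\psi^{2p}|T|^2\big)\geq\psi^{2p+2}|\nabla T|^2
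-c\,\psi^{2p}|T|^2
+2\psi^{2p+2}\Big\langle T,\Delta_fT-\frac p2T\Big\rangle .
\]
Apply this to $T=\nabla^k\Rm$ with $p=k+2$ and to $T=\delta^{-1}\nabla^k\Ric$
with $p=k$, and add. In both cases $\frac p2\leq1+\frac k2$, so \eqref{comm}
yields
\begin{equation}\label{Q}
\psi^2\Delta_fQ_k\geq Q_{k+1}-c\,Q_k-c\sum_{j=0}^k\sqrt{Q_jQ_{k-j}Q_k}.
\end{equation}
No factor of $\delta$ appears here, because \eqref{comm} is linear in $T$.

Suppose that $1\leq k\leq m$ and $Q_0,\dots,Q_{k-1}\leq c$. Then \eqref{Q}
gives
\[
\psi^2\Delta_fQ_{k-1}\geq Q_k-c,\qquad \psi^2\Delta_fQ_k\geq-c'(Q_k+1)
\]
with $c'=c'(n,k)$. Thus $F=Q_k+(c'+1)Q_{k-1}$ satisfies
$\psi^2\Delta_fF\geq Q_k-c$. At a point where $F$ attains its maximum over
$A(r)$, we have $Q_k\leq c$ if the point is interior, and $Q_k\leq1$ if it lies
on the boundary. In either case $\max F\leq c$. Hence $Q_k\leq c$ on $A(r)$, and
the lemma follows by induction.
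\end{proof}

We now fix
\begin{equation}\label{delta}
\delta=\delta(n)=\frac1{7+12c_2},
\end{equation}
where $c_2$ is the constant of Lemma \ref{der} for $m=2$. The next proposition
is the main step.

\begin{proposition}\label{first}
If \eqref{small} holds with $\delta=\delta(n)$, then $|\Rm|\leq Cf^{-2/3}$ on
$\{f\geq r_0\}$.
\end{proposition}

\begin{proof}
Take $\beta=\frac13$ and let $K=\max_{A(r)}\phi^2|\Rm|$. We claim that
\[
K\leq\max\Big\{K_2,\ \max_\Gamma f^{2/3}|\Rm|\Big\}.
\]
If not, the maximum is attained at an interior point where $\Rm\neq0$, and
Lemma \ref{der} gives $\phi^2|\nabla^2\Ric|\leq c_2\delta K$. At that point,
by \eqref{radial} and \eqref{weight},
\begin{align*}
0=\big\langle\nabla f,\nabla(\phi^2|\Rm|)\big\rangle
&\leq\Big(\frac23-1+2\delta\Big)\phi^2|\Rm|+4\phi^2|\nabla^2\Ric|\\
&\leq\Big(-\frac13+(2+4c_2)\delta\Big)K<0 .
\end{align*}
This contradiction proves the claim. Now let $r\to\infty$.
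\end{proof}

To reach the sharp rate, we integrate \eqref{radial} along the flow $\Phi_s$ of
$X=\nabla f$. This flow is complete, because $0\leq Xf\leq f$ and the sets
$D(r)$ are compact. Since $Xf\geq f-n\geq n$ on $\{f\geq r_0\}$, each point of
this set is $\Phi_s(y)$ for a unique $y\in\Gamma$ and $s\geq0$, and
\begin{equation}\label{flow}
f(\Phi_s(y))\geq n+(r_0-n)e^s\geq e^s .
\end{equation}

\begin{proposition}\label{sharp}
If \eqref{small} holds with $\delta=\delta(n)$, then for every $k\geq0$
\[
|\nabla^k\Rm|\leq C_k\,f^{-1-\frac k2}\quad\text{on }\{f\geq r_0\}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{first}, Lemma \ref{der} applies with $\beta=\frac13$ and a
constant $K$ independent of $r$. Letting $r\to\infty$ gives
$|\nabla^2\Rm|\leq Cf^{-4/3}$. So the last two terms of \eqref{radial} are at
most $Cf^{-4/3}$. As $Xf\leq f$, we obtain
\[
X(f|\Rm|)\leq Cf^{-1/3}\quad\text{wherever }\Rm\neq0 .
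\]
By \eqref{flow}, the right side is at most $Ce^{-s/3}$ at $\Phi_s(y)$.
Integrating in $s$, starting from $\Gamma$ or from the last zero of $\Rm$ on the
flow line, we find $f|\Rm|\leq C$. This is the case $k=0$. Lemma \ref{der} now
applies with $\beta=\frac12$ and $K$ independent of $r$, and letting
$r\to\infty$ gives the remaining cases.
\end{proof}

We can now prove the following statement, which contains Theorem \ref{main}.

\begin{theorem}\label{main2}
Let $(M,g,f)$ be a complete noncompact gradient shrinking Ricci soliton of
dimension $n$ such that $|\Ric|\leq\delta(n)$ outside a compact set. Then there
is a cone to which $(M,g)$ is $C^k$ asymptotic for every $k$.
\end{theorem}

\begin{proof}
Choose $r_0$ so that \eqref{small} holds. The open set
$U=\bigcup_{s\in\mathbb R}\Phi_s(\Gamma)$ is invariant under the flow, which
identifies it with $\mathbb R\times\Gamma$. On $U$ consider the metrics
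$g_s=e^{-s}\Phi_s^*g$. By \eqref{soliton},
$\partial_sg_s=-2e^{-s}\Phi_s^*\Ric$. On any compact subset of $U$, Proposition
\ref{sharp} and \eqref{flow} show that for large $s$
\[
\big|\nabla_{g_s}^k\,\partial_sg_s\big|_{g_s}
=2e^{ks/2}\,|\nabla^k\Ric|\circ\Phi_s\leq Ce^{-s},
\]
where $C$ now depends also on the subset. The case $k=0$ shows that $g_s$
converges locally uniformly to a metric $g_\infty$. In local coordinates, once
the derivatives of $g_s$ of order less than $k$ are bounded, the same estimates
give $|\partial_s\partial^kg_s|\leq Ce^{-s}(1+|\partial^kg_s|)$. By Gronwall's
inequality and induction, $g_s\to g_\infty$ in $C^\infty_{loc}(U)$.

For all $s$ and $\tau$ we have $\Phi_\tau^*g_s=e^\tau g_{s+\tau}$, and the form
$g_s(X,\cdot)=e^{-s}d(f\circ\Phi_s)$ is closed. In the limit,
$\Phi_\tau^*g_\infty=e^\tau g_\infty$ and $g_\infty(X,\cdot)$ is closed.
Together these say that $\nabla_{g_\infty}X=\frac12\mathrm{Id}$. Hence the
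positive function $u=2|X|_{g_\infty}$ has unit $g_\infty$-gradient $2X/u$, and
$u\circ\Phi_s=e^{s/2}u$. Every flow line in $U$ thus crosses $\Sigma=\{u=1\}$
exactly once, so $\Sigma$ is diffeomorphic to $\Gamma$, and
\[
\Psi:E_0\to U,\qquad\Psi(t,\sigma)=\Phi_{2\log t}(\sigma),
\]
is a diffeomorphism. It satisfies $u\circ\Psi=t$ and
$\Psi_*\partial_t=\nabla_{g_\infty}u$. Since
$\Phi_{2\log t}^*g_\infty=t^2g_\infty$, it follows that
\[
\Psi^*g_\infty=dt^2+t^2g_\Sigma=g_c,
\]
where $g_\Sigma$ is the metric induced by $g_\infty$ on $\Sigma$. Moreover,
$\Psi\circ\rho_\lambda=\Phi_{2\log\lambda}\circ\Psi$, and therefore
\[
\lambda^{-2}\rho_\lambda^*\Psi^*g=\Psi^*g_{2\log\lambda}\to g_c
\quad\text{in }C^\infty_{loc}(E_0)\text{ as }\lambda\to\infty .
\]
Finally, for $R>\max_\Gamma u$, the set
\[
M\setminus\Psi(E_R)=D(r_0)\cup
\big\{\Phi_s(y):y\in\Gamma,\ 0\leq s\leq2\log(R/u(y))\big\}
\]
is compact. This completes the proof.
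\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} R. Bamler and Q. S. Zhang, Heat kernel and curvature bounds in
Ricci flows with bounded scalar curvature, Adv. Math. 319 (2017), 396--450.

\bibitem{CLX} H.-D. Cao, T. Liu and J. Xie, Complete gradient expanding Ricci
solitons with finite asymptotic scalar curvature ratio, arXiv:2203.13178.

\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci
solitons, J. Differential Geom. 85 (2010), 175--186.

\bibitem{CH} P.-Y. Chan and M. Hsiao, Curvature estimates for steady and
expanding solitons in higher dimensions, arXiv:2512.05625.

\bibitem{C} B.-L. Chen, Strong uniqueness of the Ricci flow, J. Differential
Geom. 82 (2009), 363--382.

\bibitem{Ch} C.-W. Chen, Shi-type estimates of the Ricci flow based on Ricci
curvature, arXiv:1602.01939.

\bibitem{CL} B. Chow and P. Lu, Uniqueness of asymptotic cones of complete
noncompact shrinking gradient Ricci solitons with Ricci curvature decay,
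arXiv:1506.03054.

\bibitem{D} A. Deruelle, Asymptotic estimates and compactness of expanding
gradient Ricci solitons, arXiv:1411.2366.

\bibitem{EMT} J. Enders, R. M\"uller and P. Topping, On Type-I singularities in
Ricci flow, Comm. Anal. Geom. 19 (2011), 905--922.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, Rotationally symmetric
shrinking and expanding gradient K\"ahler-Ricci solitons, J. Differential Geom.
65 (2003), 169--209.

\bibitem{H} R. Hamilton, The formation of singularities in the Ricci flow,
Surveys in Differential Geom. 2 (1995), 7--136.

\bibitem{KMW} B. Kotschwar, O. Munteanu and J. Wang, A local curvature estimate
for the Ricci flow, J. Funct. Anal. 271 (2016), 2604--2630.

\bibitem{KW} B. Kotschwar and L. Wang, Rigidity of asymptotically conical
shrinking gradient Ricci solitons, J. Differential Geom. 100 (2015), 55--108.

\bibitem{LOQW} F. Li, J. Ou, Y. Qu and G. Wu, Curvature estimates for gradient
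shrinking Ricci solitons, arXiv:2611.11799.

\bibitem{MW15} O. Munteanu and J. Wang, Geometry of shrinking Ricci solitons,
Compos. Math. 151 (2015), 2273--2300.

\bibitem{MW17} O. Munteanu and J. Wang, Conical structure for shrinking Ricci
solitons, J. Eur. Math. Soc. 19 (2017), 3377--3390; arXiv:1412.4414.

\bibitem{MWa} O. Munteanu and M.-T. Wang, The curvature of gradient Ricci
solitons, Math. Res. Lett. 18 (2011), 1051--1069.

\bibitem{PW} P. Petersen and W. Wylie, On the classification of gradient Ricci
solitons, Geom. Topol. 14 (2010), 2277--2300.

\bibitem{S} W.-X. Shi, Deforming the metric on complete Riemannian manifolds,
J. Differential Geom. 30 (1989), 223--301.

\bibitem{W} B. Wang, On the conditions to extend Ricci flow (II),
arXiv:1107.5107.

\bibitem{WW} J. Wang and Y. Wang, Rigidity and $\varepsilon$-regularity theorems
of Ricci shrinkers, arXiv:2308.06560.

\end{thebibliography}
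\end{document}
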